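\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K_\varepsilon}
\newcommand{\M}{\mathcal M_\varepsilon}
\newcommand{\e}{\varepsilon}
\newcommand{\Iso}{\mathrm{SO}^+(2,1)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stability of vortex pairs on the hyperbolic plane]{Stability without symmetry of travelling vortex pairs on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

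\begin{abstract}
We consider the incompressible Euler equation on the hyperbolic plane. We show that every translating pair of point vortices is the limit of travelling waves with concentrated vorticity, and that these waves form an orbitally stable set for all time. The perturbations need only be bounded and small in $L^1\cap L^p$, $p>2$. No symmetry, sign or moment condition is imposed, and the two circulations may differ in size. We also show that two small circular vortices follow a single geodesic forever. The proof combines a separation property of the stream function with the fact that, in negative curvature, such a pair never returns to its wake.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Euler equation on the hyperbolic plane}
Equip $\mathbb R^3$, with basis $e_0,e_1,e_2$, with the form $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2$. The hyperbolic plane and its distance $d$ are given by
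\[
\HH=\{x\mid\langle x,x\rangle=-1,\ x_0>0\},\qquad \cosh d(x,y)=-\langle x,y\rangle .
\]
The following notation is used throughout.
\begin{itemize}
\item $dx$ is the hyperbolic area, $B_s(x)$ is an open geodesic disk, and $\|\cdot\|_q$ is the norm of $L^q(\HH)$.
\item $|\cdot|$ is the Euclidean norm, and $|\cdot|_\HH$ is the length of a tangent vector.
\item $x\times y=(x_2y_1-x_1y_2,\ x_2y_0-x_0y_2,\ x_0y_1-x_1y_0)$, so that $\langle x\times y,z\rangle=\det(x,y,z)$.
\item $\nabla^\perp\psi(x)=\nabla\psi(x)\times x$. In particular $\nabla^\perp\langle\xi,x\rangle=\xi\times x$ for $\xi\in\mathbb R^3$.
\item $\Iso$ is the group of orientation preserving isometries. Its Lie algebra consists of the maps $x\mapsto\xi\times x$.
\item $\tau_s$ is the flow of $e_2\times x=(x_1,x_0,0)$, that is, translation along the geodesic $\{x_2=0\}$. These translations form the stabilizer of $e_2$.
\item $w_\pm=\max\{\pm w,0\}$. Two nonnegative functions are rearrangements of each other if their superlevel sets have equal areas.
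\end{itemize}

The Green operator of $-\Delta$ is
\[
\G\omega(x)=\int_\HH G(d(x,y))\omega(y)dy,\qquad G(s)=\frac1{2\pi}\ln\coth\frac s2,\qquad G'(s)=-\frac1{2\pi\sinh s}.
\]
The vorticity of an ideal fluid on $\HH$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+\langle u[\omega],\nabla\omega\rangle=0,\qquad u[\omega](x)=\nabla^\perp\G\omega(x)=\frac1{2\pi}\int_\HH\frac{y\times x}{\sinh^2d(x,y)}\,\omega(y)dy.
\end{equation}
As in the theory of point vortices, this Biot--Savart law excludes the harmonic velocity fields that exist on $\HH$ \cite{KM}.

\begin{definition}
Let $\omega_0\in L^1\cap L^\infty(\HH)$. A \emph{solution} of \eqref{euler} with datum $\omega_0$ is a function $\omega(t)=\omega_0\circ\Phi_t^{-1}$, $t\ge0$, where $\Phi_t$ is the area preserving flow of $u[\omega(t)]$.
\end{definition}

The kernel in \eqref{euler} has the Euclidean singularity on the diagonal, and away from the diagonal it is bounded together with its covariant derivatives. Hence $u[\omega]$ is bounded and log-Lipschitz, and the Lagrangian proof of Yudovich's theorem \cite[Chapter 2]{MP} gives a global solution for each datum. Our results hold for every solution in the above sense. The energy and, for compactly supported $w$, the momentum are
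\[
E(w)=\frac12\int_\HH w\,\G w\,dx,\qquad M(w)=\int_\HH x\,w(x)dx\in\mathbb R^3 .
\]

\subsection{Travelling vortex pairs and stability}
A pair of counter-rotating vortices is the basic travelling wave of two-dimensional hydrodynamics. In the Euclidean plane, its stability has been proved for perturbations that are odd across the axis of motion \cite{BNL,B3,AC,W2}. These works also require the vorticity to have one sign on each side of the axis. Abe, Choi, Jeong and Qin \cite{ACJQ} recently removed the sign condition for the Lamb dipole, keeping the oddness, and noted that the problem without symmetry is unresolved. The difficulty is that the momentum of a sign-changing vorticity is not coercive: an arbitrarily small amount of vorticity, far away, can carry an arbitrary momentum. The same difficulty is present on $\HH$, where the weight in $M$ even grows exponentially. In this paper we solve the problem without symmetry on $\HH$ for concentrated pairs.

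Place point vortices of circulations $\kappa_+>0$ and $-\kappa_-<0$ at points $z^+,z^-$ at distance $d_0$. By \eqref{euler} they move according to
\[
\dot z^\pm=2\lambda\,\bar M\times z^\pm,\qquad \bar M=\kappa_+z^+-\kappa_-z^-,\qquad \lambda=\frac1{4\pi\sinh^2d_0}.
\]
This motion is a translation along a geodesic exactly when $\langle\bar M,\bar M\rangle=2\kappa_+\kappa_-\cosh d_0-\kappa_+^2-\kappa_-^2$ is positive, that is, when
\begin{equation}\label{hyp}
d_0>|\ln(\kappa_+/\kappa_-)|.
\end{equation}
See \cite{K,NM}. \emph{We assume \eqref{hyp} throughout}; it always holds if $\kappa_+=\kappa_-$. After an isometry, we fix $z^\pm$ so that
\[
\bar M=\mu e_2\ \text{ with }\mu>0,\qquad z^+_1=z^-_1=0 .
\]
The point vortices then follow the paths $\tau_{Wt}z^\pm$, where $W=2\lambda\mu$.

\subsection{Travelling pairs with concentrated vorticity}
Fix $L>0$. For each small $\e>0$, let $f_+$ and $f_-$ be two nonincreasing functions of $d(\cdot,e_0)$, depending on $\e$, such that
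\[
0\le f_\pm\le L\e^{-2},\qquad \supp f_\pm\subset\overline{B_\e(e_0)},\qquad\int_\HH f_\pm\,dx=\kappa_\pm .
\]
Vortex patches are included. Set $r=\sqrt\e$, $B^\pm=B_r(z^\pm)$, and
\begin{gather*}
\K=\{w\mid w_\pm\text{ is a rearrangement of }f_\pm\text{ and vanishes outside }B^\pm\},\\
F(w)=E(w)-\lambda\langle M(w),M(w)\rangle,\qquad F_\e=\sup_{\K}F .
\end{gather*}
Since $F$ is invariant under isometries, we normalize the maximizers:
\[
\M=\{w\in\K\mid F(w)=F_\e,\ N(w)=0\},\qquad N(w)=\big(M_0(w),M_1(w),M_1(w_+)\big).
\]

\begin{theorem}[Existence]\label{ex}
There are $\e_1,C>0$, depending only on $\kappa_\pm,d_0,L$, such that for $\e<\e_1$ the set $\M$ is nonempty and compact in $L^q(\HH)$ for all $1\le q<\infty$. Every $w\in\M$ has the following properties.
\begin{itemize}
\item[(i)] $\supp w_\pm\subset B_{C\e}(z^\pm)$.
\item[(ii)] $w\circ\tau_{-W_wt}$ is a solution of \eqref{euler}, where $W_w=2\lambda M_2(w)$ and $|W_w-W|\le C\e$.
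\end{itemize}
\end{theorem}

\subsection{Stability result}
Let $\dist_p$ denote the distance in the norm $\|\cdot\|_1+\|\cdot\|_p$.

\begin{theorem}[Stability]\label{st}
Fix $2<p<\infty$. There is $\e_2>0$ with the following property. For every $\e<\e_2$ and $\eta>0$ there is $\delta_0>0$ such that, if
\[
\omega_0\in L^1\cap L^\infty(\HH),\qquad\dist_p(\omega_0,\M)<\delta_0,
\]
then there are $h\in\Iso$ with $|h-I|<\eta$ and a function $s(t)$ with $W/2\le\dot s\le2W$ such that
\[
\dist_p\big(\omega(t)\circ h\circ\tau_{s(t)},\M\big)<\eta\qquad\forall\,t\ge0 .
\]
\end{theorem}

Thus the perturbed pair keeps its shape and travels forever along one geodesic, namely $h(\{x_2=0\})$. The isometry $h$ is needed even for point vortices, because a perturbation changes the axis and distinct geodesics diverge. The number $\delta_0$ does not depend on $\|\omega_0\|_\infty$, and $\omega_0$ need not have finite momentum. As far as we know, this is the first all-time stability theorem for travelling vortex pairs in an unbounded space that assumes neither a symmetry nor a sign. In Section \ref{sec6} we obtain a similar conclusion for explicit data, such as two circular patches.

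The proof compares two estimates for the amount $m(t)$ of vorticity that has left the cores. First, the stream function is larger by $c|\ln\e|$ in the positive core than anywhere away from it, and symmetrically for the negative core. So the loss of $m(t)$ costs at least $c|\ln\e|\,m(t)$ in energy. Second, the lost vorticity can compensate only by changing the momentum near the pair. We show that its total effect on the Lorentz length of this momentum, over the whole interval $[0,t]$, is at most $Cm(t)$ plus the size of the initial perturbation, with $C$ independent of $\e$ and $t$. For small $\e$ the first estimate wins.

The second estimate holds because, in a suitable moving frame, an explicit function decreases along every particle path outside a compact set. Here the curvature is essential. On $\HH$ the generators of translations and of rotations grow at the same rate at infinity, so a slow turning of the frame is a small perturbation of its translation \emph{everywhere}.

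Several ingredients come from earlier work. The variational method on rearrangement classes is due to Burton \cite{B1,B2}, as is the device of transporting the unperturbed vorticity by the perturbed flow. The concentration estimates follow Turkington \cite{T}. Wang \cite{W1} used the separation of stream function values, with the convexity of the energy, to prove the stability of concentrated steady flows in bounded planar domains; Lemma \ref{sep} is a quantitative form of that argument. Cao and Wang \cite{CW} treat nearly radial data in bounded domains. Localizing the conserved quantities and integrating their errors along particle paths is the method of Abe, Jeong and Yao \cite{AJY} and of \cite{ACJQ}. There, the odd symmetry fixes the direction of motion. For linearized results without symmetry in $\mathbb R^2$, see \cite{LSZ,NV}. The stability of point vortex pairs on $\HH$ was studied by Nava-Gaxiola and Montaldi \cite{NM}.

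We do not settle the Euclidean problem. There, a pair with slightly unequal circulations moves on a circle and can meet its wake again. The same obstruction occurs on $\HH$ when the inequality in \eqref{hyp} is reversed. We also do not prove that $\M$ is a single point.

Section \ref{sec2} contains auxiliary lemmas and Section \ref{sec3} the main estimate. Theorems \ref{st} and \ref{ex} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} deals with circular cores.

\section{Preliminaries}\label{sec2}

From now on $\e$ is small and $\ell=|\ln\e|$. The constants $C,c>0$ depend only on $\kappa_\pm,d_0,L$, and on the parameters $A,p$ where these occur. The symbol $o(1)$ denotes a quantity that tends to zero with $\e$, uniformly in everything else. We often use
\begin{equation}\label{grad}
|\nabla x_j|_\HH\le x_0\quad(j=0,1,2),\qquad|\xi\times x|\le|\xi||x|\le\sqrt2\,|\xi|\,x_0\qquad(x\in\HH).
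\end{equation}

\begin{lemma}\label{ker}
For $f\in L^1\cap L^\infty(\HH)$, put $\I f(x)=\int_\HH|f(y)|/\sinh d(x,y)\,dy$.
\begin{itemize}
\item[(i)] Both $|\G f|$ and $|u[f]|_\HH$ are at most $\I f/2\pi$. For $2<q\le\infty$ and $0<s\le1$,
\begin{equation}\label{Ibd}
\I f\le C_q\big(s^{1-2/q}\|f\|_q+s^{-1}\|f\|_1\big).
\end{equation}
\item[(ii)] If $f$ has compact support, then $\int f\,u[f]\,dx=0$ in $\mathbb R^3$.
\item[(iii)] $E(f)=\frac12\int|\nabla\G f|_\HH^2dx$, and $E$ is constant along solutions of \eqref{euler}.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G(s)\le|G'(s)|=1/(2\pi\sinh s)$. To get \eqref{Ibd}, apply H\"older's inequality on $B_s(x)$ and use $\sinh d\ge s$ outside. Item (ii) follows from the antisymmetry of the kernel. The identity in (iii) holds because $\G$ is the bounded inverse of $-\Delta$ on $L^2(\HH)$. Finally,
\[
2E(\omega(t))=\iint G\big(d(\Phi_ta,\Phi_ta')\big)\omega_0(a)\omega_0(a')\,da\,da' .
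\]
By (i), the time derivative of the integrand has bounded $L^1$ norm, uniformly in $t$. Hence $\frac d{dt}E=\int\omega\langle u[\omega],\nabla\G\omega\rangle dx=0$.
\end{proof}

\begin{lemma}\label{bur}
Let $S,S'\subset\HH$ have the same finite area, and let $f\in L^\infty(S)$ be nonnegative. Then $f$ has a rearrangement on $S'$. For every $\psi\in L^2(S)$, the functional $f'\mapsto\int_S\psi f'dx$ attains its maximum among the rearrangements of $f$ on $S$.
\end{lemma}
\begin{proof}
See Lemma 4 and Theorems 1 and 4 in \cite{B1}.
\end{proof}

\begin{lemma}\label{riesz}
If $f$ is a rearrangement of $f_\pm$, then $E(f)\le E(f_\pm)$.
\end{lemma}
\begin{proof}
This is the Riesz rearrangement inequality on $\HH$ for the decreasing kernel $G$; see \cite{BS}.
\end{proof}

\begin{lemma}[Concentration]\label{conc}
Let $w_\pm$ be rearrangements of $f_\pm$. Then $\G w_\pm\le C\ell$. If moreover
\begin{equation}\label{big}
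E(w)\ge\tfrac12(\kappa_+^2+\kappa_-^2)G(\e)-A,
\end{equation}
then there are points $y^\pm\in\supp w_\pm$ such that, for all $s\in[2\e,1]$,
\begin{align}
\G w_\pm&\ge\kappa_\pm G(\e)-C\quad\text{in }B_{3\e}(y^\pm),\label{c1}\\
\G w_\pm&\le\kappa_\pm G(s)+C\quad\text{outside }B_{2s}(y^\pm),\label{c2}\\
\int_{\HH\setminus B_s(y^\pm)}w_\pm\,dx&\le\frac C{\ln(s/\e)}.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
For $0<s'<s\le1$ we have
\begin{equation}\label{Glog}
\frac1{4\pi}\ln\frac s{s'}\le G(s')-G(s)\le\frac1{2\pi}\ln\frac s{s'} .
\end{equation}
Hence every $f$ with $0\le f\le L\e^{-2}$ satisfies
\begin{equation}\label{top}
\G f(x)\le G(\e)\|f\|_1+\frac L{2\pi\e^2}\int_{B_\e(x)}\ln\frac\e{d(x,y)}\,dy\le G(\e)\|f\|_1+C .
\end{equation}
This gives $\G w_\pm\le C\ell$ and $E(w_\pm)\le\frac12\kappa_\pm^2G(\e)+C$. Since $G>0$, we have $E(w)\le E(w_+)+E(w_-)$. So \eqref{big} implies $E(w_\pm)\ge\frac12\kappa_\pm^2G(\e)-C$.

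We now drop the sign. There is $y\in\supp w$ with $\G w(y)\ge\kappa G(\e)-C$. By \eqref{Ibd} with $q=\infty$ and $s=\e$, we have $|\nabla\G w|_\HH\le C/\e$, and \eqref{c1} follows. Let $\nu$ be the integral in \eqref{c3}. Applying \eqref{top} to the part of $w$ in $B_s(y)$ gives
\[
\kappa G(\e)-C\le\G w(y)\le(\kappa-\nu)G(\e)+\nu G(s)+C .
\]
Thus $\nu\,(G(\e)-G(s))\le C$, which proves \eqref{c3}. For $x\notin B_{2s}(y)$, apply \eqref{top} to the other part of $w$:
\[
\G w(x)\le(\kappa-\nu)G(s)+\nu G(\e)+C\le\kappa G(s)+C.\qedhere
\]
\end{proof}

Let $v^*\in\K$ be the function whose parts $v^*_\pm$ are the profiles $f_\pm$ centered at $z^\pm$. We have $E(v^*)\ge\frac12(\kappa_+^2+\kappa_-^2)G(2\e)-C$, and $|E-F|\le C$ on $\K$. Therefore
\begin{equation}\label{near}
w\in\K,\quad F(w)\ge F_\e-1\quad\Longrightarrow\quad E(w)\ge\tfrac12(\kappa_+^2+\kappa_-^2)G(\e)-C .
\end{equation}

\begin{lemma}\label{rig}
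If $y^\pm\in\HH$ are sufficiently close to $z^\pm$, then
\[
d(y^+,z^+)+d(y^-,z^-)\le C\big(|\kappa_+y^+-\kappa_-y^--\bar M|+|y_1^+|\big).
\]
\end{lemma}
\begin{proof}
It suffices to check that $(y^+,y^-)\mapsto(\kappa_+y^+-\kappa_-y^-,y_1^+)$ has injective differential at $(z^+,z^-)$. Let $(a^+,a^-)$ lie in its kernel. Since $\kappa_+a^+=\kappa_-a^-$, the vector $a^+$ is orthogonal to both $z^+$ and $z^-$, so it is a multiple of $e_1$. As $a^+_1=0$, we get $a^\pm=0$.
\end{proof}

For a $C^1$ curve $g(t)$ in $\Iso$, we define its \emph{velocity} $\xi(t)\in\mathbb R^3$ by $g^{-1}\dot g\,x=\xi\times x$. The next lemma says that a frame which turns slowly follows a fixed geodesic.

\begin{lemma}\label{axis}
Let $g:[0,\infty)\to\Iso$ be $C^1$, with $g(0)=I$, $W/2\le\xi_2\le2W$ and $|\xi_0|+|\xi_1|\le\sigma$. If $\sigma$ is small enough, there are $h,k(t)\in\Iso$ and $s(t)$ with $s(0)=0$ such that
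\[
g(t)k(t)=h\,\tau_{s(t)},\qquad|h-I|+|k(t)-I|+|\dot s(t)-\xi_2(t)|\le C\sigma\qquad\forall\,t\ge0 .
\]
\end{lemma}

\begin{proof}
For $n(0)\in\mathbb R^3$, put $n(t)=g(t)^{-1}n(0)$ and $n^\pm=n_0\pm n_1$. Then $\dot n=-\xi\times n$, so
\[
\dot n^\pm=\mp\xi_2n^\pm+O(\sigma|n|),\qquad\langle n,n\rangle=n_2^2-n^+n^-\ \text{ is constant.}
\]
Given $T$, choose $n(0)\ne0$ satisfying the two linear conditions $n^+(0)=n^-(T)=0$. Integrating the equation for $n^+$ forward and that for $n^-$ backward gives $|n^\pm|\le C\sigma\sup_{[0,T]}|n|$ on $[0,T]$. For small $\sigma$, this implies $|n^\pm|\le C\sigma\sup_{[0,T]}|n_2|$.

Normalize the last supremum to be $1$. Then $\langle n,n\rangle$ and $n_2^2$ both equal $1+O(\sigma^2)$ on $[0,T]$. After multiplying $n$ by a constant, we have $\langle n,n\rangle=1$ and $|n-e_2|\le C\sigma$ on $[0,T]$. Letting $T\to\infty$ along a subsequence, we obtain a solution with these properties on $[0,\infty)$. It satisfies $|\dot n|\le C\sigma$.

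The map $k\mapsto ke_2$ is a submersion from $\Iso$ to $\{\langle n,n\rangle=1\}$. Using a smooth local section through $I$, choose $k(t)$ with $k(t)e_2=n(t)$ and $|k-I|+|\dot k|\le C\sigma$. Put $h=k(0)$. Then $h^{-1}g(t)k(t)$ fixes $e_2$, so it equals some $\tau_{s(t)}$. Differentiating this identity gives $\dot s=\xi_2+O(\sigma)$.
\end{proof}

\section{A general stability estimate}\label{sec3}

In this section $p\in(2,\infty)$ and $A\ge2$ are fixed. We consider $\bar v\in\K$ and $\omega_0\in L^1\cap L^\infty(\HH)$ such that
\begin{gather}
\supp\bar v_\pm\subset B_{A\e}(z^\pm),\qquad D:=F_\e-F(\bar v)\le A\e^2,\label{H1}\\
\delta:=\|\omega_0-\bar v\|_1\le\e^2/\ell,\qquad\|\omega_0-\bar v\|_p\le A\e^{4/p-2}.\label{H2}
\end{gather}
Let $\Phi_t$ be the flow of the solution $\omega$, and put $v(t)=\bar v\circ\Phi_t^{-1}$. Then $v_\pm(t)$ is a rearrangement of $f_\pm$, and every $L^q$ norm of $\omega(t)-v(t)$ is constant in time.

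\begin{proposition}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $\beta=\delta+D/\ell$. If $\e$ is small enough, there are a $C^1$ curve $g:[0,\infty)\to\Iso$ with $g(0)=I$ and functions $\tilde V(t)\in\K$ such that, for all $t\ge0$,
\begin{itemize}
\item[(i)] $\|v(t)\circ g(t)-\tilde V(t)\|_1\le C\beta$;
\item[(ii)] $F(\tilde V(t))\ge F_\e-C\ell\beta$ and $|N(\tilde V(t))-N(\bar v)|\le C\beta$;
\item[(iii)] the velocity of $g$ satisfies $\xi_2=W+o(1)$ and $|\xi_0|+|\xi_1|\le C(\beta+|N(\bar v)|)$.
\end{itemize}
\end{proposition}

\subsection{The moving frame}
For $t\ge0$ and $g\in\Iso$, write
\[
\Omega=\omega(t)\circ g,\qquad V=v(t)\circ g,\qquad u=u[\Omega],\qquad m=\sum_\pm\int_{\HH\setminus B^\pm}V_\pm\,dx .
\]
These quantities are continuous in $(t,g)$, the first two with values in $L^1\cap L^p$. We work on the relatively open set
\[
U=\{(t,g)\mid m<m_*\},\qquad m_*=\e^2\ell^{-1/2},
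\]
which contains $(0,I)$. On $U$ we decompose
\[
\Omega=V_+\mathbf 1_{B^+}-V_-\mathbf 1_{B^-}+\Omega' .
\]
Then $\|\Omega'\|_1\le m+\delta\le2m_*$ and $\|\Omega'\|_p\le C\e^{4/p-2}$. By \eqref{Ibd} with $q=p$ and $s=\e^2\ell^{-1/4}$,
\begin{equation}\label{slow}
\|\I\Omega'\|_\infty=o(1),\qquad\text{and likewise}\quad\|\I(\Omega-V)\|_\infty=o(1).
\end{equation}

Fix $R$, independent of $\e$, so large that the compact set
\[
Q=\{x\in\HH\mid|x_1|+|x_2|\le R\}
\]
contains $B_1(z^+)\cup B_1(z^-)$, and that $(\kappa_++\kappa_-)/\sinh d(x,y)\le W/4$ whenever $x\notin Q$ and $y$ lies in one of these two disks. By \eqref{slow},
\begin{equation}\label{out}
\I\Omega\le W/2\quad\text{and}\quad|u|_\HH\le W/8\qquad\text{outside }Q .
\end{equation}
Fix $\chi\in C_c^\infty(\HH)$ with $0\le\chi\le1$ and $\chi=1$ near $Q$, and define
\[
\Pi=M(\chi\Omega),\qquad P=M(\chi V_+),\qquad Y=\int_{\HH\setminus Q}\frac{|\Omega|}{x_0}\,dx\le m+\delta .
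\]
On $U$ we have
\begin{equation}\label{rough}
\Pi=\mu e_2+O(r),\qquad P=\kappa_+z^++O(r).
\end{equation}

\begin{lemma}\label{frame}
There is a $C^1$ curve $g:[0,T_*)\to\Iso$ with $g(0)=I$ and $(t,g(t))\in U$, along which $\Pi_0,\Pi_1,P_1$ are constant and
\begin{equation}\label{dPi}
\xi=We_2+o(1),\qquad\dot\Pi=\mathcal E-\xi\times\Pi,\qquad|\mathcal E|\le CY .
\end{equation}
If $T_*<\infty$, then $m(t)\to m_*$ as $t\to T_*$.
\end{lemma}

\begin{proof}
In a frame $g(t)$ with velocity $\xi$, both $\Omega$ and $V_\pm$ are transported by the field $b=u-\xi\times x$. Hence
\[
\dot\Pi=\mathcal E-\xi\times\Pi,\qquad\dot P=\mathcal E^+-\xi\times P,
\]
where
\[
\mathcal E=\int x\,\Omega\,\langle b,\nabla\chi\rangle\,dx+\int\chi\Omega\,u\,dx,\qquad
\mathcal E^+=\int x\,V_+\langle b,\nabla\chi\rangle\,dx+\int\chi V_+u\,dx .
\]
These are affine functions of $\xi$ with coefficients continuous on $U$.

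By \eqref{out}, the first term of $\mathcal E$ is at most $C(1+|\xi|)Y$. By Lemma \ref{ker}(ii), the second equals $\int\chi\Omega\,u[(1-\chi)\Omega]\,dx$. By \eqref{grad} and Fubini's theorem, this is at most
\[
C\int_{\HH\setminus Q}|\Omega(y)|\,\I(\chi\Omega)(y)\,dy .
\]
For $y\notin Q$ we have $\I(\chi\Omega)(y)\le C/y_0$. Indeed, this follows from \eqref{out} if $y$ is within distance $1$ of $\supp\chi$. Otherwise it follows from $\|\Omega\|_1\le C$ and $\sinh d(x,y)\ge cy_0$ for $x\in\supp\chi$. Thus $|\mathcal E|\le C(1+|\xi|)Y$.

The first term of $\mathcal E^+$ is at most $C(1+|\xi|)m$. In the second, the region outside $B^+$ contributes $O(m/\e)$, because $|u|_\HH\le C/\e$. On $B^+$, the field $u[V_+\mathbf 1_{B^+}]$ contributes zero by Lemma \ref{ker}(ii), and $u[\Omega']$ contributes $o(1)$ by \eqref{slow}. The negative core contributes
\[
-\kappa_+\kappa_-\frac{z^-\times z^+}{2\pi\sinh^2d_0}+O(r)=\kappa_+W\,e_2\times z^++O(r).
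\]
In view of \eqref{rough}, the linear system $\dot\Pi_0=\dot\Pi_1=\dot P_1=0$ for $\xi$ differs by $o(1)$, in all its coefficients, from
\[
\mu\xi_1=0,\qquad\mu\xi_0=0,\qquad\kappa_+\big((W-\xi_2)z_0^++\xi_0z_2^+\big)=0 .
\]
It therefore has a unique solution $\xi(t,g)=We_2+o(1)$, which is continuous on $U$. Peano's theorem gives a maximal curve in $U$ with this velocity. If $T_*<\infty$, then $g(t)$ has a limit at $T_*$ because $\xi$ is bounded. The limit point cannot lie in $U$, so $m(t)\to m_*$.
\end{proof}

From now on, all quantities are evaluated along this curve.

\subsection{The pair does not return to its wake}

\begin{lemma}\label{wake}
For $0\le T<T_*$,
\begin{equation}\label{mom}
\int_0^TY\,dt\le\frac{2\pi}W\big(m(T)+2\delta\big),\qquad|\Pi(T)-\Pi(0)|\le C\big(m(T)+\delta\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $b=u-W(x_1,x_0,0)-(\xi-We_2)\times x$. By \eqref{grad}, \eqref{out} and \eqref{dPi},
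\begin{equation}\label{cone}
b_1\le-\tfrac34Wx_0,\qquad|b_2|\le\tfrac14Wx_0\qquad\text{everywhere outside }Q .
\end{equation}
Consider the locally Lipschitz function
\[
\phi(x)=\operatorname{sgn}(x_1)\big(|x_1|-(R-|x_2|)_+\big)_+ .
\]
It vanishes on $Q$ and satisfies $1+\phi^2\le x_0^2$. Near any point outside $Q$, it is the sum of $x_1$ and a $1$-Lipschitz function of $x_2$.

Let $x(t)=g(t)^{-1}\Phi_t(a)$ be a particle path, so that $\dot x=b$, and let $\phi(t)=\phi(x(t))$. For almost every $t$, we have $\dot\phi=0$ if $x(t)\in Q$, and by \eqref{cone} we have $\dot\phi\le-\frac12Wx_0$ if $x(t)\notin Q$. Hence
\[
\int_0^T\frac{\mathbf 1_{\HH\setminus Q}(x(t))}{x_0(t)}\,dt\le\frac2W\int_0^T\frac{-\dot\phi}{1+\phi^2}\,dt=\frac2W\big(\arctan\phi(0)-\arctan\phi(T)\big).
\]
The right side is at most $2\pi/W$, and it vanishes if both $x(0)$ and $x(T)$ lie in $Q$. Multiplying by $|\omega_0(a)|$ and integrating in $a$, we get
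\[
\int_0^TY\,dt\le\frac{2\pi}W\int_{\HH\setminus Q}\big(|\Omega(0)|+|\Omega(T)|\big)dx\le\frac{2\pi}W\big(m(T)+2\delta\big).
\]
By \eqref{dPi} and \eqref{rough}, $\big|\frac d{dt}\langle\Pi,\Pi\rangle\big|=2|\langle\Pi,\mathcal E\rangle|\le CY$. Since $\Pi_0,\Pi_1$ are constant and $\Pi_2\ge\mu/2$, the second estimate in \eqref{mom} follows from the first.
\end{proof}

\subsection{The energy cost of the wake}
By Lemma \ref{conc} and \eqref{slow},
\[
|E(\Omega)-E(V)|\le\|\Omega-V\|_1\big(\|\G V\|_\infty+\|\G(\Omega-V)\|_\infty\big)\le C\ell\delta .
\]
Using this at times $0$ and $t$, with the conservation of energy, we get
\begin{equation}\label{en}
E(V)\ge E(\bar v)-C\ell\delta .
\end{equation}

\begin{lemma}[Separation property]\label{sep}
For every $t<T_*$ there is $\tilde V\in\K$ such that
\[
\|\tilde V-V\|_1\le2m,\qquad E(\tilde V)\ge E(V)+c\,\ell\,m .
\]
\end{lemma}

\begin{proof}
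By \eqref{near} and \eqref{en}, Lemma \ref{conc} applies to $V$ and gives points $y^\pm$. We first locate them. By \eqref{c3} with $s=r$, and since $m<m_*$, each of the disks $B_r(y^\pm)$ and $B^\pm$ carries more than half of $V_\pm$. Hence $d(y^\pm,z^\pm)\le2r$.

Split $\int(\chi x-y^\pm)V_\pm\,dx$ into the integrals over $B_{\e^{3/4}}(y^\pm)$, over the rest of $B^\pm$, and over what remains. Using \eqref{c3} with $s=\e^{3/4}$, we find
\[
|M(\chi V_\pm)-\kappa_\pm y^\pm|\le C\big(\e^{3/4}+r/\ell+m\big)\le Cr/\ell .
\]
On the other hand, \eqref{H1}, \eqref{mom} and the constancy of $P_1$ give $\Pi=\bar M+O(\e)$ and $P_1=O(\e)$. Lemma \ref{rig} now yields
\[
d(y^\pm,z^\pm)\le Cr/\ell\le r/2 .
\]

On $B_{3\e}(y^+)$ we have $\G V_-\le C$, by \eqref{c2} with $s=\min\{1,d_0/4\}$. So $\G V\ge\kappa_+G(\e)-C$ there, by \eqref{c1}. Outside $B^+$, \eqref{c2} with $s=r/4$ gives $\G V\le\G V_+\le\kappa_+G(r/4)+C$. The negative core is treated in the same way. By \eqref{Glog},
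\begin{equation}\label{gap}
\inf_{B_{3\e}(y^\pm)}(\pm\G V)-\sup_{\HH\setminus B^\pm}(\pm\G V)\ge c\,\ell .
\end{equation}

The area of $\{V_\pm>0\}$ is at most that of a disk of radius $\e$. So Lemma \ref{bur} allows us to rearrange $V_\pm\mathbf 1_{\HH\setminus B^\pm}$ onto a subset of $\{V_\pm=0\}\cap B_{3\e}(y^\pm)\subset B^\pm$. Let $\tilde V_\pm$ be the sum of this rearrangement and $V_\pm\mathbf 1_{B^\pm}$, and put $\tilde V=\tilde V_+-\tilde V_-$. Then $\tilde V\in\K$ and $\|\tilde V-V\|_1\le2m$. By \eqref{gap} and the positivity of $E$,
\[
E(\tilde V)-E(V)=\int(\tilde V-V)\,\G V\,dx+E(\tilde V-V)\ge c\,\ell\,m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $t<T_*$, and let $\tilde V$ be given by Lemma \ref{sep}. We have
\[
|M(\tilde V)-\Pi(t)|\le C(m+\delta),\qquad|\Pi(0)-M(\bar v)|\le C\delta,\qquad|M_1(\tilde V_+)-P_1(t)|\le Cm,
\]
and $P_1(t)=M_1(\bar v_+)$. With \eqref{mom}, this gives
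\begin{equation}\label{Mclose}
|M(\tilde V)-M(\bar v)|+|N(\tilde V)-N(\bar v)|\le C(m+\delta).
\end{equation}
Combining \eqref{Mclose}, \eqref{en} and Lemma \ref{sep}, we obtain
\begin{equation}\label{key}
F_\e\ge F(\tilde V)\ge F_\e-D+(c\,\ell-C)\,m-C\ell\delta .
\end{equation}
The constants do not depend on $t$ or $\e$. So for small $\e$,
\[
m(t)\le C\beta\le C\e^2/\ell\le m_*/2\qquad\forall\,t<T_* .
\]
By Lemma \ref{frame}, $T_*=\infty$. Items (i) and (ii) follow from Lemma \ref{sep}, \eqref{Mclose} and \eqref{key}.

For (iii), the equations $\dot\Pi_0=\dot\Pi_1=0$ read
\[
\xi_1\Pi_2=\xi_2\Pi_1-\mathcal E_0,\qquad\xi_0\Pi_2=\xi_2\Pi_0-\mathcal E_1 .
\]
Here $\Pi_2\ge\mu/2$, $|\Pi_0|+|\Pi_1|\le C(|N(\bar v)|+\delta)$ and $|\mathcal E|\le C\beta$. Together with \eqref{dPi}, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{st}}\label{sec4}

The functional $F$ is not convex in general, but it is convex along the segments that we need. Its derivative at $w$ is
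\[
\Psi_w(x)=\G w(x)-2\lambda\langle M(w),x\rangle .
\]

\begin{lemma}\label{cvx}
Let $w,w'\in L^\infty(\HH)$ vanish outside $B^+\cup B^-$, and let $\int_{B^\pm}(w'-w)\,dx=0$ for both signs. If $\e$ is small, then
\[
F(w')\ge F(w)+\int\Psi_w\,(w'-w)\,dx+\tfrac12E(w'-w).
\]
\end{lemma}

\begin{proof}
Put $f=w'-w$. Since $F$ is quadratic, we must show that $F(f)\ge\frac12E(f)$. Choose $\theta_\pm\in C_c^\infty(B_{2r}(z^\pm))$ with $0\le\theta_\pm\le1$, $\theta_\pm=1$ on $B^\pm$ and $|\nabla\theta_\pm|_\HH\le C/r$. Let $\zeta=\sum_\pm\theta_\pm(x)(x-z^\pm)$. Then $\|\nabla\zeta_j\|_2\le Cr$, and
\[
M_j(f)=\int\zeta_jf\,dx=\int\langle\nabla\zeta_j,\nabla\G f\rangle\,dx .
\]
Hence $\lambda\langle M(f),M(f)\rangle\le Cr^2E(f)\le\frac12E(f)$.
\end{proof}

\begin{proposition}[Compactness]\label{cpt}
Let $\e$ be small and fixed. If $w_n\in\K$ and $F(w_n)\to F_\e$, then a subsequence converges in every $L^q$, $1\le q<\infty$, to a maximizer of $F$ over $\K$.
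\end{proposition}

\begin{proof}
Along a subsequence, $w_n\rightharpoonup w$ in $L^2(B^+\cup B^-)$. The quadratic form $F$ has a square integrable kernel on this set, so $F(w)=F_\e$. Applying Lemma \ref{bur} on each of the two disks, choose $w'\in\K$ that maximizes $\int\Psi_ww'dx$ over $\K$. As $w$ is a weak limit of elements of $\K$, we have $\int\Psi_w(w'-w)\,dx\ge0$. By Lemma \ref{cvx},
\[
F_\e\ge F(w')\ge F_\e+\tfrac12E(w'-w).
\]
So $w=w'\in\K$. In particular $\|w_n\|_2=\|w\|_2$, and the convergence is strong in $L^2$. It is strong in every $L^q$ with $q<\infty$, because the functions are uniformly bounded and supported in a fixed bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{st}]
We use Theorem \ref{ex}, whose proof in the next section does not depend on Theorem \ref{st}. Let $A\ge2$ be larger than the constant in that theorem, and fix $\e$ so small that all the results above apply.

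Given $\omega_0$, choose $\bar v\in\M$ with $\|\omega_0-\bar v\|_1+\|\omega_0-\bar v\|_p<\delta_0$. Then \eqref{H1} holds with $D=0$, and $N(\bar v)=0$. Condition \eqref{H2} holds if $\delta_0$ is small. Proposition \ref{main} applies with $\beta\le\delta_0$ and gives, for all $t\ge0$,
\[
F(\tilde V(t))\ge F_\e-C\ell\delta_0,\qquad|N(\tilde V(t))|\le C\delta_0 .
\]
By Proposition \ref{cpt}, a sequence in $\K$ along which $F\to F_\e$ and $N\to0$ approaches $\M$. Hence $\dist_p(\tilde V(t),\M)\to0$ as $\delta_0\to0$, uniformly in $t$ and $\omega_0$.

The function $v(t)\circ g(t)-\tilde V(t)$ has $L^1$ norm at most $C\delta_0$ and is bounded by $2L\e^{-2}$. Also $\|\omega(t)-v(t)\|_1+\|\omega(t)-v(t)\|_p<\delta_0$. Therefore
\[
\sup_{t\ge0}\dist_p\big(\omega(t)\circ g(t),\M\big)\to0\quad\text{as }\delta_0\to0,
\]
uniformly in $\omega_0$.

By Proposition \ref{main}(iii), Lemma \ref{axis} applies with $\sigma=C\delta_0$. It gives $h$, $k(t)$ and $s(t)$ with $W/2\le\dot s\le2W$ and
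\[
\omega(t)\circ h\circ\tau_{s(t)}=\big(\omega(t)\circ g(t)\big)\circ k(t),\qquad|h-I|+|k(t)-I|\le C\delta_0 .
\]
Since $\M$ is compact, $w\circ k\to w$ in $L^1\cap L^p$ as $k\to I$, uniformly for $w\in\M$. The theorem follows by taking $\delta_0$ small.
\end{proof}

\section{Proof of Theorem \ref{ex}}\label{sec5}

By Proposition \ref{cpt}, $F$ has maximizers over $\K$, and $\M$ is compact. Let $w$ be any maximizer, not necessarily normalized. Lemma \ref{cvx} gives
\begin{equation}\label{EL}
\int\Psi_w\,(w'-w)\,dx+\tfrac12E(w'-w)\le0\qquad\forall\,w'\in\K .
\end{equation}

\subsection{Size of the vortex cores}
By \eqref{near}, Lemma \ref{conc} provides points $y^\pm\in\overline{B^\pm}$. On $B^+$ we have $|\Psi_w-\G w_+|\le C$. So by \eqref{c1}, \eqref{c2} and \eqref{Glog}, there is $R_0\ge2$, independent of $\e$, such that
\[
\inf_{B^+\cap B_{3\e}(y^+)}\Psi_w>\sup_{B^+\setminus B_{2R_0\e}(y^+)}\Psi_w .
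\]
The set $B^+\cap B_{3\e}(y^+)$ contains a disk of radius $3\e/2$, whose area is more than twice that of $\{w_+>0\}$. If $w_+$ did not vanish outside $B_{2R_0\e}(y^+)$, we could rearrange that part of $w_+$ onto the zero set of $w_+$ in this disk. This would increase $\int\Psi_ww\,dx$ and contradict \eqref{EL}. The same argument applies to $w_-$. Hence
\begin{equation}\label{size}
\supp w_\pm\subset\overline{B_{2R_0\e}(y^\pm)} .
\end{equation}

\subsection{Location of the vortex cores}
We can write
\[
F(w)=\frac12\iint K(d(x,y))w(x)w(y)\,dx\,dy,\qquad K(s)=G(s)+2\lambda\cosh s .
\]
Since $K'(s)=2\lambda\sinh s-1/(2\pi\sinh s)$, the function $K$ has its unique minimum at $d_0$, and $K''(d_0)>0$.

Move $w_+$ and $w_-$ separately, by isometries that take $y^\pm$ to $z^\pm$. By \eqref{size}, the result $w'$ lies in $\K$. Only the interaction of the two cores changes, so $F(w')\le F(w)$ means
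\[
\iint\big(K-K(d_0)\big)w_+(x)w_-(y)\,dx\,dy\le\iint\big(K-K(d_0)\big)w'_+(x)w'_-(y)\,dx\,dy\le C\e^2 .
\]
The left side is at least $c\big(|d(y^+,y^-)-d_0|-4R_0\e\big)_+^2$. Thus $|d(y^+,y^-)-d_0|\le C\e$.

Consequently, an element of $\Iso$ takes $y^+$ to $z^+$ and $y^-$ into $B_{C\e}(z^-)$. After this motion, $M(w)=\mu e_2+O(\e)$ and $M(w_+)=\kappa_+z^++O(\e)$. A second isometry, $O(\e)$-close to $I$, makes $M(w)$ a positive multiple of $e_2$. A translation $\tau_s$ with $s=O(\e)$ then makes $M_1(w_+)$ vanish. The resulting function $\hat w$ satisfies $\supp\hat w_\pm\subset B_{C\e}(z^\pm)$. It therefore lies in $\K$, and so in $\M$. Hence $\M$ is nonempty.

Suppose now that $w\in\M$. Then $M(w)$ is already a positive multiple of $e_2$, so the isometry taking $w$ to $\hat w$ fixes $e_2$ and is a translation. This translation is trivial, since $M_1(w_+)=M_1(\hat w_+)=0$ and $M_0(w_+)>0$. Hence $w=\hat w$. This proves (i) and the estimate $|W_w-W|\le C\e$.

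\subsection{The maximizers are travelling waves}
Let $w\in\M$, and let $\Phi_t$ be the flow of $u[w\circ\tau_{-W_wt}]$. Then $\Theta_t=\tau_{-W_wt}\circ\Phi_t$ is the flow of the autonomous field
\[
u[w]-W_w\,e_2\times x=\nabla^\perp\Psi_w .
\]
It preserves both the area and $\Psi_w$. By (i), $w'=w\circ\Theta_{-t}$ belongs to $\K$ for small $|t|$, and $\int\Psi_w(w'-w)\,dx=0$. So \eqref{EL} forces $w'=w$. By the group property, $w\circ\Theta_{-t}=w$ for all $t$. Therefore $w\circ\Phi_t^{-1}=w\circ\tau_{-W_wt}$, which proves (ii).\qed

\section{Vortex pairs with circular cores}\label{sec6}

Kimura \cite{K} showed that a point vortex dipole on a surface of constant curvature follows a geodesic, and conjectured that the same holds on any surface in the limit of small separation. For point vortices the conjecture is proved in \cite{BK,DGK}. On $\HH$, Proposition \ref{main} gives a version for the Euler equation itself, valid for all time. Recall that $v^*$ consists of the profiles $f_+$ and $-f_-$ centered at $z^+$ and $z^-$.

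\begin{theorem}[Circular cores]\label{circ}
Let $\e$ be small enough, and suppose that
\[
\|\omega_0-v^*\|_1\le\e^2/|\ln\e|,\qquad\|\omega_0-v^*\|_\infty\le L\e^{-2}.
\]
Then there are $h\in\Iso$ with $|h-I|\le C\e$ and a function $s(t)$ with $s(0)=0$ and $\sup_{t\ge0}|\dot s-W|=o(1)$ such that
\[
\int_{\HH\setminus B_{2\sqrt\e}(h\tau_{s(t)}z^\pm)}\omega_\pm(t)\,dx\le\frac{C\e^2}{|\ln\e|}\qquad\forall\,t\ge0 .
\]
\end{theorem}

\begin{proof}
For $w\in\K$,
\[
F(w)=\sum_\pm\Big(E(w_\pm)+\lambda\iint\cosh d(x,y)\,w_\pm(x)w_\pm(y)\,dx\,dy\Big)-\iint K(d(x,y))\,w_+(x)w_-(y)\,dx\,dy .
\]
Put
\[
F^*=E(f_+)+E(f_-)+\lambda(\kappa_+^2+\kappa_-^2)-\kappa_+\kappa_-K(d_0).
\]
Take $w\in\M$. Lemma \ref{riesz}, Theorem \ref{ex}(i) and $K\ge K(d_0)$ give $F_\e=F(w)\le F^*+C\e^2$. For $v^*$, we use $\cosh d\ge1$ and $K(d_0+O(\e))\le K(d_0)+C\e^2$ to get $F(v^*)\ge F^*-C\e^2$. Thus \eqref{H1} holds for $\bar v=v^*$ and a fixed $A$. Condition \eqref{H2} holds with $p=4$ by interpolation, after increasing $A$ if necessary.

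Proposition \ref{main} now applies with $\beta\le C\e^2/\ell$ and $|N(v^*)|\le C\e$. Since $\tilde V_\pm$ vanishes outside $B^\pm$, it gives
\[
\int_{\HH\setminus B_r(g(t)z^\pm)}\omega_\pm(t)\,dx\le\|\omega(t)\circ g(t)-\tilde V(t)\|_1\le C\e^2/\ell .
\]
Lemma \ref{axis} with $\sigma=C\e$ provides $h$ and $s(t)$, and shows that $d\big(g(t)z^\pm,h\tau_{s(t)}z^\pm\big)\le C\e\le r$. The theorem follows.
\end{proof}

\begin{remark}
The two profiles need not agree, even when $\kappa_+=\kappa_-$. So Theorem \ref{circ} covers two circular patches of different radii, for which no reflection symmetry is available.
\end{remark}

\end{document}
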